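\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\Var{\mathop{\rm Var}\nolimits}
\def\Cov{\mathop{\rm Cov}\nolimits}
\def\bchi{{\boldsymbol\chi}}
\def\bom{{\boldsymbol\omega}}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Limit theorems for functionals of linear processes\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\{X_n:n\in\mathbb N\}$ be a linear process with independent and identically distributed innovations, and let
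\[
S_N=\sum_{n=1}^N\big[K(X_n)-\E K(X_n)\big].
\]
We assume no regularity of the coefficients or of the tails of the innovations. In the long memory case we show that $S_N$ is a sum of independent random variables plus a quadratic form, up to an error that is negligible with respect to an explicit scale. This scale is the exact order of $S_N$ for a natural class of functions $K$. If the innovations lie outside the domain of partial attraction of the normal law, for instance if they are attracted to an $\alpha$-stable law with $\alpha<2$, then the quadratic form is negligible for every sequence of coefficients. For symmetric innovations this condition is also necessary. We deduce necessary and sufficient conditions for the convergence of the partial sum process. Besides stable processes, the limits include fractional Brownian motion and non-stable Poisson integrals.
\end{abstract}

\section{Introduction}

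Let $X=\{X_n:n\in\mathbb N\}$ be the linear process
\begin{align}\label{lp}
X_n=\sum_{j=1}^\infty a_j\eps_{n-j},
\end{align}
where the innovations $\eps_i$ are independent copies of a nondegenerate random variable $\eps$, and the real coefficients $a_j$ are not all zero. We put $a_j=0$ for $j\le0$. For a measurable function $K$, we study the partial sum process
\begin{align}\label{ps}
\bigg\{S_{[Nt]}=\sum_{n=1}^{[Nt]}\big[K(X_n)-\E K(X_n)\big]:\ t\ge0\bigg\}.
\end{align}

Suppose first that $\eps$ is attracted to an $\alpha$-stable law with $\alpha<2$. Central limit theorems under summability conditions on the coefficients were proved in \cite{Hsing,PT,W}. Long memory has been studied for $a_j\sim j^{-\beta}\ell(j)$, with $\ell$ slowly varying and $1<\alpha\beta<2$. For constant $\ell$, Koul and Surgailis \cite{KS} found an $\alpha$-stable limit when $\beta<1$, while Surgailis \cite{S02} and Honda \cite{Honda} found an $\alpha\beta$-stable limit when $\beta>1$. Liu, Xiong and Xu \cite{LXX} admitted slowly varying factors, and obtained the $\alpha\beta$-stable limit also for $\beta\le1$ when the linear term vanishes. The critical cases $\beta=1$ and $\alpha\beta=2$ were treated in \cite{XXY}, and L\'evy driven analogues in \cite{BHP}. For innovations with finite fourth moment there are the expansions of Ho and Hsing \cite{HH} and Wu \cite{W06}. Surgailis \cite{S04} showed that, for tail indices between $2$ and $4$, stable limits compete with the Hermite limits produced by such expansions.

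In these non-central limit theorems, regular variation provides the normalization, and a remainder is then shown to be of smaller order. General linear processes with heavy-tailed innovations are mentioned in \cite{LXX} as a further problem. For them, to our knowledge, even the order of $S_N$ was unknown. In this paper we determine this order and the terms that carry the limit, for arbitrary coefficients and an arbitrary law of the innovations. Put
\[
\chi(x)=\max\{-1,\min\{x,1\}\},\qquad \omega(x)=\chi(x)^2=\min\{1,x^2\},\qquad \Phi(t)=\E\,\omega(t\eps),
\]
and let $C_b^r$ be the space of bounded functions with $r$ bounded continuous derivatives. We use the following assumptions.
\begin{enumerate}
\item[({\bf A1})] The numbers $e_j=\Phi(a_j)+|\E\chi(a_j\eps)|$ satisfy $\sum_je_j<\infty$.
\item[({\bf A2})] $\E K(X_1)^2<\infty$, and for some $m_0\ge0$ the function $K_{m_0}(x)=\E K\big(x+\sum_{j\le m_0}a_j\eps_j\big)$ belongs to $C_b^4$.
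\item[({\bf A3})] There is a constant $c$ such that $\Phi(t)\le c\,\P(|t\eps|>1)$ for all $t>0$.
\end{enumerate}
By the three series theorem, ({\bf A1}) says only that (\ref{lp}) converges almost surely in any order of summation. Assumption ({\bf A2}) holds for every $K\in C_b^4$. Suppose that $|\E e^{\iota u\eps}|\le c(1+|u|)^{-\delta}$ for some $\delta>0$, and that infinitely many $a_j$ are nonzero. Then the sum in ({\bf A2}) has a density in $C_b^4$ for large $m_0$. So ({\bf A2}) holds for all $K\in L^1(\R)\cap L^2(\R)$, which is the setting of \cite{LXX}, and for all $K$ of bounded variation.

Assumption ({\bf A3}) is not used in Theorem \ref{thm1}. By L\'evy's criterion (see \cite{GK}), it says that $\eps$ is not in the domain of partial attraction of the normal law. It holds whenever $\P(|\eps|>x)$ is regularly varying with index $-\alpha\in(-2,0]$.

We now define the approximating terms. Let
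\[
K_\infty(x)=\E K_{m_0}\Big(x+\sum_{j>m_0}a_j\eps_j\Big),\qquad k(x)=K_\infty(x)-K_\infty(0),\qquad g_{N,i}(x)=\sum_{n=1}^Nk(a_{n-i}x).
\]
Thus $K_\infty(x)=\E K(X_1+x)$ whenever the latter exists. With $\xi_{ni}=\chi(a_{n-i}\eps_i)-\E\chi(a_{n-i}\eps_i)$, put
\begin{align}\label{TQ}
T_N=\sum_{i\in\mathbb Z}\big[g_{N,i}(\eps_i)-\E g_{N,i}(\eps_i)\big],\qquad Q_N=\sum_{n=1}^N\sum_{i<j}\xi_{ni}\xi_{nj}.
\end{align}
Both series converge in $L^2$. The first has independent terms.

Next we define two scales, neither of which depends on $K$. The quantities
\[
V_{N,i}(x)=\sum_{n=1}^N\omega(a_{n-i}x),\qquad \tau(x)=\sum_{j\ge1}\omega(a_jx)
\]
measure for how long an innovation of size $x$ is felt, inside the window $\{1,\dots,N\}$ and in total. Let $\psi(v)=\min\{v,v^2\}$. Define $B_N$ and $\overline B_N$ as the unique positive solutions of
\begin{align}\label{B}
\sum_{i\in\mathbb Z}\E\,\psi\big(V_{N,i}(\eps)/B_N\big)=1,\qquad N\,\E\,\psi\big(\tau(\eps)/\overline B_N\big)=1.
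\end{align}
Finally, let
\[
\varrho(r)=\sum_j\Cov\big(\chi(a_j\eps),\chi(a_{j+r}\eps)\big),\qquad D_N=\Big(\sum_{n,m=1}^N\varrho(n-m)^2\Big)^{1/2},\qquad b_N=B_N+D_N.
\]
In this paper $X$ is said to have \emph{long memory} if $b_N/\sqrt N\to\infty$. By Lemma \ref{lemscale} this means that $\E\tau(\eps)^2+\sum_r\varrho(r)^2=\infty$. Otherwise $b_N=O(\sqrt N)$.

We call $K$ \emph{definite} if $k\ge c\,\omega$ or $k\le-c\,\omega$ for some $c>0$. Every linear process has definite functions. For example, if $K(x)=\E e^{-(x-X_1)^2/2}$ and $\phi$ is the characteristic function of $X_1$, then
\[
k(x)=-\frac1{\sqrt{2\pi}}\int_\R|\phi(u)|^2(1-\cos ux)e^{-u^2/2}du .
\]
In the setting of \cite{LXX}, the density $f$ of $X_1$ is definite for the same reason. The function $K=f$ is the one that arises in the estimation of the quadratic entropy $\int f^2$, see \cite{SSX}.

Our main results are the following.

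\begin{theorem}\label{thm1}
Assume ({\bf A1}) and ({\bf A2}).
\begin{enumerate}
\item[(i)] We have $\|S_N-T_N\|_2\le c\,b_N$. If $X$ has long memory, then
\[
\E\big|S_N-T_N-K_\infty''(0)Q_N\big|=o(b_N).
\]
\item[(ii)] Suppose that $X$ has long memory and $K$ is definite. Then there is $c>0$ such that, for large $N$,
\[
\E|S_N|\le b_N/c\qquad\text{and}\qquad \P(|S_N|\ge c\,b_N)\ge c.
\]
For every positive sequence $A_N$, the sequence $S_N/A_N$ converges in law if and only if $(T_N+K_\infty''(0)Q_N)/A_N$ does, and the limits agree.
\end{enumerate}
\end{theorem}

The second theorem says when the quadratic form can be dropped for all coefficients at once.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] Assume ({\bf A1})--({\bf A3}). Then $D_N\le cB_N$. If $X$ has long memory, then
\[
\E|S_N-T_N|=o(B_N).
\]
\item[(ii)] Suppose that $\eps$ is symmetric and ({\bf A3}) fails. Then there are positive coefficients satisfying ({\bf A1}) such that $X$ has long memory and $\liminf_{N}\E|T_N|/\E|S_N|=0$ for every definite $K$ satisfying ({\bf A2}).
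\end{enumerate}
\end{theorem}

Given $A_N>0$, real numbers $\theta_1,\dots,\theta_d$ and positive numbers $t_1,\dots,t_d$, put
\[
\Psi_N=\sum_{i\in\mathbb Z}\E\,\Theta\Big(\frac1{A_N}\sum_{l=1}^d\theta_l\,g_{[Nt_l],i}(\eps)\Big),\qquad \Theta(y)=e^{\iota y}-1-\iota y.
\]

\begin{theorem}\label{thm3}
Assume ({\bf A1})--({\bf A3}) and long memory.
\begin{enumerate}
\item[(i)] If $B_N=O(A_N)$, then the finite-dimensional distributions of $\{S_{[Nt]}/A_N\}$ and of $\{T_{[Nt]}/A_N\}$ have the same subsequential limits. All these limits are infinitely divisible.
\item[(ii)] Let $K$ be definite and let $A_N$ be any positive sequence. The finite-dimensional distributions of $\{S_{[Nt]}/A_N\}$ converge if and only if $B_N=O(A_N)$ and $\Psi_N$ converges for every choice of $d$, $\theta_l$ and $t_l$. The limiting characteristic function is $\exp(\lim_N\Psi_N)$.
\end{enumerate}
\end{theorem}

The last two theorems evaluate the limit in two opposite situations. In the first, the large coefficients come early:
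\begin{align}\label{loc}
\sup\{j:|a_jx|>1\}\le c\,(1+\tau(x))\quad\text{for all }x\in\R .
\end{align}
This holds, for example, whenever $|a_j|$ is nonincreasing. When $K_\infty'(0)=0$ we write
\[
\eta_K(x)=\sum_{j\ge1}k(a_jx),\qquad \mathcal T_N=\sum_{i=1}^N\big[\eta_K(\eps_i)-\E\eta_K(\eps_i)\big].
\]

\begin{theorem}\label{thm4}
Assume ({\bf A1})--({\bf A3}), long memory, (\ref{loc}) and $K_\infty'(0)=0$. Then $(S_N-\mathcal T_N)/\overline B_N\to0$ in probability. If $K$ is definite, then $S_N/A_N$ has a nondegenerate limit law for some sequence $A_N$ if and only if $\eta_K(\eps)$ is in the domain of attraction of a stable law with index in $(1,2]$.
\end{theorem}

In the second situation the coefficients are spread out. Let $\P(\eps<-x)=(\sigma_1+o(1))x^{-\alpha}$ and $\P(\eps>x)=(\sigma_2+o(1))x^{-\alpha}$, where $0<\alpha<2$ and $\sigma_1+\sigma_2>0$. Let $\eps$ be centered if $\alpha>1$ and symmetric if $\alpha=1$. For $1<\alpha\beta<2$ and $p\ge1$, put
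\begin{align}\label{sparse}
a_j=r^{-\beta}\ \text{ if }j=[r^p]\text{ with }r\in\mathbb N,\qquad a_j=0\ \text{ otherwise}.
\end{align}
Then ({\bf A1}) and ({\bf A3}) hold, and the law of $X_1$ does not depend on $p$. Define $H=\frac12+\frac{2-\alpha\beta}{2p}$ and
\[
\nu(dx)=\alpha\big(\sigma_11_{\{x<0\}}+\sigma_21_{\{x>0\}}\big)\frac{dx}{|x|^{1+\alpha}},\qquad \Gamma_t(s,x)=\int_0^\infty1_{\{0<s+r^p\le t\}}\,k(xr^{-\beta})\,dr .
\]

\begin{theorem}\label{thm5}
In this setting, assume ({\bf A2}) and $K_\infty'(0)=0$. The following limits hold in the sense of finite-dimensional distributions.
\begin{enumerate}
\item[(i)] If $p<\alpha\beta$, then $N^{-1/(\alpha\beta)}S_{[Nt]}$ converges to the centered $\alpha\beta$-stable L\'evy process whose L\'evy measure is the image of $\nu$ under $x\mapsto\int_0^\infty k(xr^{-\beta})dr$.
\item[(ii)] If $p=\alpha\beta$, then $N^{-H}S_{[Nt]}$ converges to $\iint\Gamma_t\,d\widetilde\Pi$, where $\widetilde\Pi$ is a compensated Poisson random measure on $\R^2$ with intensity $ds\,\nu(dx)$.
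\item[(iii)] If $p>\alpha\beta$, then $N^{-H}S_{[Nt]}$ converges to a fractional Brownian motion with variance $t^{2H}\iint\Gamma_1^2\,ds\,\nu(dx)$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
(i) Under ({\bf A3}), long memory means that $\E\tau(\eps)^2=\infty$. Let $a_j^*$ be the decreasing rearrangement of $|a_j|$. Since
\[
\sum_jj\,1_{\{|a_j^*x|>1\}}\le\tau(x)^2\le2\sum_jj\,\omega(a_j^*x),
\]
the condition is $\sum_jj\,\Phi(a_j^*)=\infty$. Off the critical line $\alpha\beta=2$, this agrees for regularly varying coefficients with the definition in \cite{SSX}. So the presence of long memory does not depend on the positions of the coefficients. The limit does: in Theorem \ref{thm5} the same coefficients produce every exponent in $(\frac12,\frac1{\alpha\beta}]$. For definite $K$ all three limits there are nondegenerate. The limit in (ii) is then neither Gaussian nor stable, because $\Gamma_t$ is bounded.

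(ii) Let $\eps$ be attracted to an $\alpha$-stable law and let $a_j=u_jj^{-\beta}\ell(j)$, where $1<\alpha\beta<2$ and $\ell$ is any slowly varying function. Let $(u_j)$ be bounded with limiting empirical distribution $\pi\ne\delta_0$. This covers periodic factors, quasi-periodic factors and typical random signs. Then (\ref{loc}) holds. If $n(x)$ is an asymptotic inverse of $j^\beta/\ell(j)$, Riemann sums give
\[
\frac{\eta_K(\pm x)}{n(x)}\to\int_\R\int_0^\infty k(\pm ur^{-\beta})\,dr\,\pi(du)\qquad(x\to\infty).
\]
Thus Theorem \ref{thm4} yields an $\alpha\beta$-stable limit. It also applies to $a_j=2^{-j}$ when $\P(\ln|\eps|>y)\sim y^{-\gamma}$ with $1<\gamma<2$. If $K_\infty$ vanishes at infinity and $K_\infty(0)\ne0$, then $\eta_K(x)\sim-K_\infty(0)\log_2|x|$, and the limit is $\gamma$-stable.

(iii) Suppose that $(S_N-c_N)/A_N$ is tight, with $A_N$ regularly varying of index less than $1$. Stationarity gives $|c_{2N}-2c_N|\le cA_N$, and the ergodic theorem gives $c_N=o(N)$. Summing along $2^lN$ we get $c_N=O(A_N)$. So centering at the mean loses nothing for such normalizations.

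(iv) Two cases are not resolved here. If $K$ is not definite, the leading terms may cancel, and then we obtain only $S_N=o_{\P}(b_N)$. Also, the limit of $S_N/b_N$ may be a nonzero constant, and we do not identify the finer fluctuations around it.
\end{remark}

We now compare these results with earlier ones. The term $T_N$ is the approximation used in \cite{S02,Honda,LXX,XXY}, where it is justified by comparing exponents. Theorem \ref{thm2} shows that it is valid for all coefficients, with no regular variation of the tails, and that ({\bf A3}) is the exact limit of this method for symmetric innovations. The remainder bounds of \cite{HH,W06} require moments of $\eps$ and involve the absolute values of the coefficients. Theorem \ref{thm1} requires no moments, takes all cancellations in $D_N$ into account, and compares the error with the true size of $S_N$. A related first order reduction for the infinite source Poisson model is in \cite{RSS}. The three regimes of Theorem \ref{thm5} resemble those found for traffic models in \cite{MRRS,GKaj}. There the number of sources grows with the time scale, whereas here the process is fixed.

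Our proofs use the Hoeffding decomposition \cite{Hoeffding} and the Efron--Stein inequality \cite{ES}, applied twice in the spirit of \cite{Houdre}. The definition of $B_N$ follows Klass's description of the $L^1$ norm of a sum \cite{Klass}. Two further points are needed. First, all estimates are kept as inequalities between positive semidefinite matrices, so the signs of the coefficients are never discarded. Second, the rare innovations with $V_{N,i}(\eps_i)\gg B_N$ enter only through a trace, and can then be removed by conditioning.

Throughout, $c$ is a positive constant that does not depend on $N$ and may change from line to line. We write $\iota=\sqrt{-1}$, and $[x]$ for the integer part of $x$. The indices $n,m$ range over $\{1,\dots,N\}$ and $i$ ranges over $\mathbb Z$. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Hilbert--Schmidt inner product and norm, $\odot$ is the entrywise product, and $\preceq$ is the positive semidefinite order. If $0\preceq A\preceq A'$ and $0\preceq C$, then $\langle A,C\rangle\le\langle A',C\rangle$, $\|A\|\le\|A'\|$ and $\|A\|\le\operatorname{tr}A$.

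Section 2 collects the preliminary estimates, and Section 3 contains the proofs of the theorems.

\section{Preliminaries}

A square integrable function $F$ of independent variables $\eps_i$ has the orthogonal Hoeffding decomposition $F=\sum_AF_A$, indexed by the finite sets $A\subset\mathbb Z$. Write $F_{\ge2}=\sum_{|A|\ge2}F_A$. Let $F^{(i)}$ be obtained from $F$ by replacing $\eps_i$ with an independent copy $\eps_i^*$. Then
\begin{align}\label{ES}
\Var F\le\frac12\sum_i\E(F-F^{(i)})^2,\qquad \|F_{\ge2}\|_2^2\le\frac12\sum_i\E\Var\big(F-F^{(i)}\,\big|\,\eps_i,\eps_i^*\big).
\end{align}
Indeed, the right hand sides equal $\sum_{|A|\ge1}|A|\,\|F_A\|_2^2$ and $\sum_{|A|\ge2}|A|\,\|F_A\|_2^2$.

We abbreviate $V_i=V_{N,i}(\eps_i)$. By ({\bf A1}),
\begin{align}\label{means}
\sum_i(\E V_i)^2\le\sum_i\Big(\sum_ne_{n-i}\Big)^2\le cN .
\end{align}

\begin{lemma}\label{lemscale}
We have $B_N\le\overline B_N$, $B_N^2\le\sum_i\E V_i^2$ and $B_N\le B_{2N}\le8B_N$. Moreover,
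\[
B_N^2/N\to\E\tau(\eps)^2\in(0,\infty],\qquad D_N^2/N\to\sum_r\varrho(r)^2\in[0,\infty].
\]
\end{lemma}

\begin{proof}
The function $\psi(v)/v$ is nondecreasing, $V_{N,i}\le\tau$ and $\sum_iV_{N,i}=N\tau$. Hence $\sum_i\psi(V_{N,i}/B)\le N\psi(\tau/B)$, which gives $B_N\le\overline B_N$. From $\psi(v)\le v^2$ we get the second inequality, and also $\overline B_N^2\le N\E\tau(\eps)^2$. The sequence $B_N$ is nondecreasing. The bound $B_{2N}\le8B_N$ follows from $V_{2N,i}=V_{N,i}+V_{N,i-N}$, $\psi(u+v)\le4\psi(u)+4\psi(v)$ and $\psi(v/8)\le\psi(v)/8$.

Let $\tau_M(x)=\sum_{j\le M}\omega(a_jx)\le M$. Since $V_{N,i}\ge\tau_M$ for $0\le i\le N-M$, we have $(N-M)\E\psi(\tau_M(\eps)/B_N)\le1$. Thus $B_N\to\infty$ and $\liminf B_N^2/N\ge\E\tau_M(\eps)^2$. Now let $M\to\infty$. The last limit follows by monotone convergence.
\end{proof}

For $\Lambda\ge2$ define
\[
H_i=\{V_i>\Lambda B_N\},\qquad\lambda=\sum_i\P(H_i),\qquad\Omega_0=\bigcap_iH_i^c,\qquad\P^\circ=\P(\,\cdot\,|\,\Omega_0).
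\]
By (\ref{B}),
\begin{align}\label{trunc}
\lambda\le\frac1\Lambda,\qquad\sum_i\E[V_i;H_i]\le B_N,\qquad\sum_i\E\min\{V_i,\Lambda B_N\}^2\le\Lambda B_N^2 .
\end{align}
The innovations are independent under $\P^\circ$, and $\P^\circ\le2\P$. Let $\bchi_i$ and $\bom_i$ be the vectors in $\R^N$ with coordinates $\chi(a_{n-i}\eps_i)$ and $\omega(a_{n-i}\eps_i)$, so that $|\bchi_i|^2=V_i$. Put
\[
R=\sum_i\Cov(\bchi_i),\qquad W=\sum_i\E\,\bom_i\bom_i^{\top},
\]
and let $R^\circ$ and $W^\circ$ be the same matrices computed under $\P^\circ$. All four have uniformly bounded entries, and $\|R\|=D_N$. Since $W(n,m)\le\sum_j\min\{\Phi(a_j),\Phi(a_{j+m-n})\}$, there are numbers $\delta_L\to0$, independent of $N$, such that
\begin{align}\label{decay}
W(n,m)\le\delta_L\quad\text{whenever }|n-m|>L .
\end{align}

\begin{lemma}\label{lemmat}
We have $\|R^\circ\|\le2D_N$, $D_N\le\|R^\circ\|+4B_N$ and $\|W\|\le cB_N$. For every $L\ge1$,
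\[
\|W^\circ\|^2\le cLN+4\Lambda\delta_LB_N^2 .
\]
\end{lemma}

\begin{proof}
From $\P^\circ\le2\P$ we get $R^\circ\preceq2R$. In the other direction,
\[
R\preceq R^\circ+\sum_i\E\big[(\bchi_i-\E^\circ\bchi_i)(\bchi_i-\E^\circ\bchi_i)^\top;H_i\big].
\]
On $H_i$ we have $|\E^\circ\bchi_i|^2\le\Lambda B_N<V_i$. So the last sum has trace at most $4B_N$ by (\ref{trunc}).

Let $W_1=\sum_i\E[\bom_i\bom_i^\top;H_i^c]$. Its entries are nonnegative and at most those of $W$. By (\ref{trunc}) their sum is at most $\Lambda B_N^2$. Hence $\|W_1\|^2\le cLN+\Lambda\delta_LB_N^2$. Since $W^\circ\le2W_1$ entrywise, this proves the last assertion. Finally $W-W_1\succeq0$ has trace at most $B_N$. Taking $\Lambda=2$ and $L=1$, and using $B_N\ge c\sqrt N$, we get $\|W\|\le cB_N$.
\end{proof}

The next lemma allows us to remove the events $H_i$. We write $F^\circ_{\ge2}$ for the part of order at least two in the Hoeffding decomposition under $\P^\circ$.

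\begin{lemma}\label{lemloc}
If $F\in L^2(\P)$ and $F=F_{\ge2}$, then
\[
\E|F|\le3\sqrt\lambda\,\|F\|_2+\|F^\circ_{\ge2}\|_{L^2(\P^\circ)} .
\]
\end{lemma}

\begin{proof}
Let $G=h_0+\sum_ih_i(\eps_i)$ be the part of $F$ of order at most one under $\P^\circ$. Extend $h_i(\eps_i)$ by $0$ on $H_i$. Then $G\in L^2(\P)$ and $\E[FG]=0$, so
\[
\P(\Omega_0)\,\E^\circ G^2=\E[FG;\Omega_0]=-\E[FG;\Omega_0^c]\le\|F\|_2\,\E[G^2;\Omega_0^c]^{1/2}.
\]
Condition on the set of those $i$ for which $H_i$ occurs. The variables $h_i(\eps_i)$ are then independent and centered, and each is either zero or distributed as under $\P^\circ$. Hence $\E[G^2;\Omega_0^c]\le\lambda\,\E^\circ G^2$, and $\|G\|_{L^2(\P^\circ)}\le2\sqrt\lambda\|F\|_2$. To conclude, use $\E|F|\le\sqrt\lambda\|F\|_2+\|F\|_{L^2(\P^\circ)}$.
\end{proof}

\begin{lemma}\label{lemsum}
Let $(v_i,G_i)$ be independent pairs with $v_i\ge0$, $\sum_i\E\psi(v_i)=1$ and $|G_i|\le c_2v_i$. Put $Z=\sum_i(G_i-\E G_i)$. Then $\E|Z|\le3c_2$. If also $G_i\ge c_1v_i$ with $c_1>0$, then the negative part of $Z$ satisfies $\|Z^-\|_2\le2c_2$, and
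\[
\E|Z|\ge c\,c_1-c_2\Big(\sum_i(\E v_i)^2\Big)^{1/2}
\]
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
The centered sum of the $G_i1_{\{v_i\le1\}}$ has $L^2$ norm at most $c_2$, and $\sum_i\E[|G_i|;v_i>1]\le c_2$. This proves the first two bounds. By the Marcinkiewicz--Zygmund inequality, $\E|Z|\ge c\,\E(\sum_i(G_i-\E G_i)^2)^{1/2}$. So it remains to bound $\E(\sum_iv_i^2)^{1/2}$ from below.

If $\sum_i\E\min\{1,v_i^2\}\ge\frac12$, then $\E e^{-\sum_iv_i^2}\le e^{-1/4}$, and we use $\sqrt x\ge1-e^{-x}$. Otherwise $\sum_i\P(v_i>1)\le\frac12$ and $\sum_i\E[v_i;v_i>1]\ge\frac12$. In that case
\[
\E\sup_iv_i\ge\sum_i\E[v_i;v_i>1]\,\P(v_j\le1\text{ for all }j\ne i)\ge\tfrac14 .
\]
\end{proof}

\section{Proofs of main results}

We begin with the inequality on which the reduction rests. Write $\kappa=K_\infty''(0)$.

\begin{proposition}\label{prop}
Assume ({\bf A1}) and $K\in C_b^4$. Let $M^\circ(n,m)=\E^\circ[(K''(X_n)-\kappa)(K''(X_m)-\kappa)]$. Then
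\[
\big\|(S_N-\kappa Q_N)^\circ_{\ge2}\big\|^2_{L^2(\P^\circ)}\le c\sum_{n,m}R^\circ(n,m)^2|M^\circ(n,m)|+c\|R^\circ\|\,\|W^\circ\|+c\|W^\circ\|^2,
\]
where $c$ depends only on $K$. The same inequality holds with $\P$ in place of $\P^\circ$.
\end{proposition}

\begin{proof}
The argument is the same for both measures, so we drop the superscript.

\noindent{\bf Step 1} Let $G\in C_b^2$, and let $\|G\|_{C^2}$ be the largest of the supremum norms of $G$, $G'$ and $G''$. We have
\[
|G(x+s)-G(x)-G'(x)\chi(s)|\le c\|G\|_{C^2}\,\omega(s),\qquad|G'(x+s)-G'(x)|\le c\|G\|_{C^2}|\chi(s)| .
\]
Let $\eps_i^*$ and $\eps_i^{**}$ be independent copies of $\eps_i$. Let $s_{ni},s_{ni}^*,s_{ni}^{**}$ be the products of $a_{n-i}$ with $\eps_i,\eps_i^*,\eps_i^{**}$, and put
\[
d_{ni}=\chi(s_{ni})-\chi(s_{ni}^*),\qquad w_{ni}=\omega(s_{ni})+\omega(s_{ni}^*)+\omega(s_{ni}^{**}).
\]
The two bounds above give
\begin{align}\label{taylor}
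G(x+s_{ni})-G(x+s_{ni}^*)=G'(x+s_{ni}^{**})\,d_{ni}+\mathcal R^G_{ni}(x),\qquad|\mathcal R^G_{ni}(x)|\le c\|G\|_{C^2}\,w_{ni}.
\end{align}
Moreover,
\begin{align}\label{dw}
\sum_i\E\,d_{ni}d_{mi}=2R(n,m),\qquad\sum_i\E\,w_{ni}w_{mi}\le9W(n,m).
\end{align}
For the second relation we used that two nondecreasing functions of $|\eps_i|$ are nonnegatively correlated.

Let $Y_n=\sum_i\xi_{ni}$. The superscript $[i]$ will indicate that $\eps_i$ is replaced by $\eps_i^{**}$, and $X_n^{-i}=X_n-s_{ni}$. The pair $(X^{[i]},Y^{[i]})$ has the law of $(X,Y)$ and is independent of $(\eps_i,\eps_i^*)$.

\noindent{\bf Step 2} Let $G_1,\dots,G_N\in C_b^2$ and $\theta\in\R$. By (\ref{taylor}), replacing $\eps_i$ with $\eps_i^*$ decreases $G_n(X_n)-\theta Y_n$ by
\[
\big(G_n'(X_n^{[i]})-\theta\big)d_{ni}+\mathcal R_{ni}^{G_n}(X_n^{-i}).
\]
Apply the first inequality in (\ref{ES}) to an arbitrary linear combination of the variables $G_n(X_n)-\theta Y_n$. By (\ref{dw}), their covariance matrix $\Sigma$ satisfies
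\begin{align}\label{first}
\Sigma\preceq2R\odot\Xi+\mathcal E,
\end{align}
where
\[
\Xi(n,m)=\E\big[(G_n'(X_n)-\theta)(G_m'(X_m)-\theta)\big],\qquad
\mathcal E(n,m)=\sum_i\E\big[\mathcal R_{ni}^{G_n}(X_n^{-i})\,\mathcal R_{mi}^{G_m}(X_m^{-i})\big].
\]
Note that $|\mathcal E(n,m)|\le c\|G_n\|_{C^2}\|G_m\|_{C^2}W(n,m)$.

We also apply (\ref{first}) with $\theta=0$ to the process $X^{-i}$. Deleting one innovation decreases $R$ in the order $\preceq$ and decreases $W$ entrywise. Since $\Xi\succeq0$, we obtain
\begin{align}\label{first2}
\Var\Big(\sum_nG_n(X_n^{-i})\Big)\le c\sum_{n,m}\|G_n\|_{C^2}\|G_m\|_{C^2}\big(|R(n,m)|+W(n,m)\big).
\end{align}

\noindent{\bf Step 3} Let $F=S_N-\kappa Q_N$. By (\ref{taylor}) with $G=K$,
\[
F-F^{(i)}=\sum_nd_{ni}\big(K'(X_n^{[i]})-\kappa Y_n^{[i]}\big)+\sum_n\mathcal R^K_{ni}(X_n^{-i})+\kappa\sum_nd_{ni}\,\xi_{ni}^{[i]}=:\mathrm I_i+\mathrm{II}_i+\mathrm{III}_i .
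\]
The left hand side does not involve $\eps_i^{**}$. So in the second inequality of (\ref{ES}) we may condition on $\mathcal G_i=\sigma(\eps_i,\eps_i^*,\eps_i^{**})$. The term $\mathrm{III}_i$ is $\mathcal G_i$-measurable and does not contribute.

Let $\Sigma$ be the covariance matrix of the variables $K'(X_n)-\kappa Y_n$. We use (\ref{dw}), then (\ref{first}) with $G_n=K'$ and $\theta=\kappa$, together with $R\succeq0$:
\begin{align*}
\sum_i\E\Var(\mathrm I_i\,|\,\mathcal G_i)&\le\sum_i\E\Var(\mathrm I_i\,|\,\eps_i,\eps_i^*)=2\langle R,\Sigma\rangle\\
&\le4\sum_{n,m}R(n,m)^2|M(n,m)|+c\|R\|\,\|W\| .
\end{align*}
The first two derivatives of $\mathcal R^K_{ni}$ are $\mathcal R^{K'}_{ni}$ and $\mathcal R^{K''}_{ni}$. Since $K\in C_b^4$, this gives $\|\mathcal R^K_{ni}\|_{C^2}\le c\,w_{ni}$. By (\ref{first2}) and (\ref{dw}),
\[
\sum_i\E\Var(\mathrm{II}_i\,|\,\mathcal G_i)\le c\sum_{n,m}W(n,m)\big(|R(n,m)|+W(n,m)\big).
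\]
The proposition follows from (\ref{ES}) and the Cauchy--Schwarz inequality.
\end{proof}

We also record that
\begin{align}\label{Q2}
\|Q_N\|_2\le D_N,\qquad\|(Q_N)^\circ_{\ge2}\|_{L^2(\P^\circ)}\le\|R^\circ\| .
\end{align}
Indeed, $\E Q_N^2=\sum_{i<j}\langle\Cov(\bchi_i),\Cov(\bchi_j)\rangle\le\|R\|^2$, and the same computation applies under $\P^\circ$.

\subsection{Proof of Theorem \ref{thm1}}

The lower bound in part (ii) needs the following comparison of the $L^1$ and $L^2$ norms of $Q_N$.

\begin{lemma}\label{lemQ}
Under ({\bf A1}), $D_N\le c\,(\E|Q_N|+B_N)$.
\end{lemma}

\begin{proof}
Take $\Lambda=2$ and put $d=\|R^\circ\|$. By Lemma \ref{lemmat}, it suffices to show that $\E|Q_N|\ge cd$ when $d/B_N$ exceeds a large constant. We work under $\P^\circ$. Let $z_i=\bchi_i-\E^\circ\bchi_i$ and $R_i=\E^\circ z_iz_i^\top$. Then $|z_i|^2\le8B_N$ and $R^\circ=\sum_iR_i$. By (\ref{means}), $\sum_i\|R_i\|^2\le cN\le cB_N^2$. Averaging over a set chosen by fair coin tosses, we find $I\subset\mathbb Z$ with
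\[
\sum_{i\in I,\,j\notin I}\langle R_i,R_j\rangle\ge\tfrac14\big(d^2-cB_N^2\big).
\]
Let $U=\sum_{j\notin I}z_j$ and $Z=\sum_{i\in I}\langle z_i,U\rangle$. The left hand side above is $\E^\circ Z^2$. Also
\[
Z=Q_N-\E^\circ[Q_N\,|\,\eps_i,\,i\in I]-\E^\circ[Q_N\,|\,\eps_j,\,j\notin I]+\E^\circ Q_N ,
\]
so $\E^\circ|Z|\le8\,\E|Q_N|$.

Independent centered vectors $y_i$ satisfy $\E|\sum_iy_i|^4\le3(\sum_i\E|y_i|^2)^2+\sum_i\E|y_i|^4$. Applying this conditionally on $U$, we get
\[
\E^\circ Z^4\le3\,\E^\circ\langle U,R^\circ U\rangle^2+\sum_{i\in I}\E^\circ\langle z_i,U\rangle^4 .
\]
We apply it again to each of the two terms. Since $\langle z_i,R^\circ z_i\rangle\le8B_Nd$ and $\sum_i\E^\circ\langle z_i,R^\circ z_i\rangle=d^2$, we obtain
\[
\E^\circ\langle U,R^\circ U\rangle^2\le3d^4+8B_Nd^3,\qquad\sum_{i\in I}\E^\circ\langle z_i,U\rangle^4\le24B_Nd^3+64B_N^2d^2 .
\]
For large $d/B_N$ we therefore have $\E^\circ Z^2\ge d^2/8$ and $\E^\circ Z^4\le cd^4$. H\"older's inequality gives $\E^\circ|Z|\ge cd$.
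\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}}: For part (i) it suffices to prove that $\|S_N-T_N\|_2\le cb_N$ and that, for every $\eta>0$,
\begin{align}\label{goal}
\E|S_N-T_N-\kappa Q_N|\le\eta\,b_N+c_\eta\sqrt N .
\end{align}

\noindent{\bf Step 1} We reduce to the case $K\in C_b^4$. Let a tilde refer to the function $K_{m_0}$ and the coefficients $a_j1_{\{j>m_0\}}$. This change does not affect $K_\infty$. We have $K_{m_0}(\widetilde X_n)=\E[K(X_n)\,|\,\eps_i,\ i<n-m_0]$. Each of
\[
S_N-\widetilde S_N,\qquad T_N-\widetilde T_N,\qquad Q_N-\widetilde Q_N
\]
is a sum over $n$ of stationary square integrable terms. The $n$-th term is a function of $(\eps_i)_{i<n}$, and has conditional mean zero given $(\eps_i)_{i<n-m_0}$. So all three differences are $O(\sqrt N)$ in $L^2$.

Clearly $\widetilde B_N\le B_N$. For $r\ge0$ we have $|\varrho(r)-\widetilde\varrho(r)|\le\sum_{j\le m_0}\Phi(a_{j+r})^{1/2}$, which is square summable in $r$. Hence $\widetilde D_N\le D_N+c\sqrt N$ and $\widetilde b_N\le cb_N$. If all the remaining coefficients vanish there is nothing more to prove. So we may assume that $K\in C_b^4$.

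\noindent{\bf Step 2} Let $\widehat T_N=\sum_i\E[S_N\,|\,\eps_i]$, and let $K^{(j)}(x)=\E K(x+X_1-a_j\eps_{1-j})$. Then
\[
\E[K(X_n)\,|\,\eps_i]=K^{(n-i)}(a_{n-i}\eps_i),\qquad K_\infty(x)=\E K^{(j)}(x+a_j\eps).
\]
Taylor's formula gives $\sup_x|K_\infty(x)-K^{(j)}(x)|\le ce_j$. By independence and (\ref{means}), $\|T_N-\widehat T_N\|_2^2\le cN$.

\noindent{\bf Step 3} Let $F=S_N-\widehat T_N-\kappa Q_N=(S_N-\kappa Q_N)_{\ge2}$. Proposition \ref{prop} under $\P$ and Lemma \ref{lemmat} give $\|F\|_2\le cb_N$. With (\ref{Q2}) and Step 2, this proves $\|S_N-T_N\|_2\le cb_N$.

Since $\kappa=\E K''(X_1)$ and $X$ is a factor of an i.i.d. sequence,
\[
\mu_L:=\sup_{r>L}\big|\Cov\big(K''(X_1),K''(X_{1+r})\big)\big|\to0\qquad(L\to\infty).
\]
The total variation distance between $\P^\circ$ and $\P$ is at most $1/\Lambda$. So $|M^\circ(n,m)|\le\mu_L+c/\Lambda$ for $|n-m|>L$. By Lemma \ref{lemloc}, Proposition \ref{prop} and Lemma \ref{lemmat},
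\[
(\E|F|)^2\le c\Big(\frac{b_N^2}{\Lambda}+LN+\mu_LD_N^2+D_N\|W^\circ\|+\|W^\circ\|^2\Big),\qquad\|W^\circ\|^2\le cLN+4\Lambda\delta_LB_N^2 .
\]
Here $c$ does not depend on $\Lambda$ or $L$. Choosing first $\Lambda$ and then $L$ large gives (\ref{goal}). This proves (i).

\noindent{\bf Step 4} We prove (ii). Replacing $K$ by $-K$ if necessary, we may assume $k\ge c\,\omega$. Then $k'(0)=0$ and $\kappa>0$, and $k\le c'\omega$ for some $c'$. Apply Lemma \ref{lemsum} with $v_i=V_i/B_N$ and $G_i=g_{N,i}(\eps_i)/B_N$. By (\ref{means}),
\begin{align}\label{Tbounds}
\E|T_N|+\|T_N^-\|_2\le cB_N,\qquad B_N\le c\big(\E|T_N|+\sqrt N\big).
\end{align}
In particular $\E|S_N|\le cb_N$.

Let $U_N=T_N+\kappa Q_N$. Resample each innovation independently with probability $\frac12$, and take the conditional expectation given the original innovations. This operation is a contraction of $L^1$, and it maps $U_N$ to $\frac12T_N+\frac14\kappa Q_N$. Hence $\E|T_N|\le5\,\E|U_N|$ and $\kappa\,\E|Q_N|\le6\,\E|U_N|$. By (\ref{Tbounds}), Lemma \ref{lemQ} and long memory, $\E|U_N|\ge cb_N$ for large $N$.

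Since $\E U_N=0$, we have $\E U_N^-=\frac12\E|U_N|$. On the other hand, $\|U_N^-\|_2\le cb_N$ by (\ref{Tbounds}) and (\ref{Q2}). The Paley--Zygmund inequality gives $\P(U_N\le-cb_N)\ge c$ for some $c>0$. By (i), the same holds for $S_N$ with a smaller constant.

Consequently, tightness of either $S_N/A_N$ or $U_N/A_N$ forces $b_N=O(A_N)$. Then $(S_N-U_N)/A_N\to0$ in $L^1$, and the last assertion follows. \hfill\rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{thm2}}

We first draw a consequence of ({\bf A3}).

\begin{lemma}\label{lemq}
Under ({\bf A3}) there is $q\in(1,2)$ such that $\E|\chi(t\eps)|^q\le c\,\P(|t\eps|>1)$ for all $t$.
\end{lemma}

\begin{proof}
Let $\overline F(x)=\P(|\eps|>x)$ and $u(x)=x^2\Phi(1/x)=\int_0^x2y\overline F(y)dy$. By ({\bf A3}), $xu'(x)\ge\delta u(x)$ almost everywhere, for some $\delta>0$. Hence $u(sx)\le s^\delta u(x)$ for $0<s\le1$, and
\[
\overline F(sx)\le\frac{u(sx)}{(sx)^2}\le c\,s^{\delta-2}\,\overline F(x).
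\]
Since $\E|\chi(\eps/x)|^q=\int_0^1qs^{q-1}\overline F(sx)ds$, any $q\in(1,2)$ with $q>2-\delta$ will do.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}}: We divide the proof into two parts.

\noindent{\bf Part I}: We prove (i). Let $x_i=\sup\{x>0:V_{N,i}(x)\le\Lambda B_N\}\in(0,\infty]$, so that $H_i=\{|\eps_i|>x_i\}$. Write
\[
\bchi_i1_{H_i^c}=y_i+z_i,
\]
where $z_i$ keeps the coordinates $n$ with $|a_{n-i}|x_i>1$ and $y_i$ keeps the others. If $x_i=\infty$, then $y_i=0$. Let $R_y=\sum_i\E y_iy_i^\top$ and $R_z=\sum_i\E z_iz_i^\top$. Then
\[
R^\circ\preceq2\sum_i\E[\bchi_i\bchi_i^\top;H_i^c]\preceq4R_y+4R_z .
\]

The vector $y_i$ is linear in $\eps_i$ on $H_i^c$. By ({\bf A3}), $\E[\eps^2;|\eps|\le x_i]\le c\,x_i^2\,\P(H_i)$ when $x_i<\infty$. Therefore
\begin{align}\label{Ry}
\|R_y\|\le\operatorname{tr}R_y\le c\sum_{i:\,x_i<\infty}\P(H_i)\,V_{N,i}(x_i)\le c\,\Lambda\lambda B_N .
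\end{align}

To bound $R_z$, put $\zeta_i=\min\{|\eps_i|,x_i\}$ and
\[
J(n,m)=\sum_i\P\big(|a_{n-i}|\zeta_i>1,\ |a_{m-i}|\zeta_i>1\big).
\]
An index $i$ contributes to $R_z(n,m)$ only if $|a_{n-i}|x_i>1$ and $|a_{m-i}|x_i>1$. For such $i$, let $s\le s'$ be the two numbers $|a_{n-i}|$ and $|a_{m-i}|$. The $i$-th term of $J(n,m)$ is then $\P(|s\eps|>1)$. The exponent conjugate to $q$ exceeds $2$, so H\"older's inequality and Lemma \ref{lemq} give
\[
\E|\chi(s\eps)\chi(s'\eps)|\le c\,\P(|s\eps|>1)^{1/q}\,\Phi(s')^{1-1/q}.
\]
Applying H\"older's inequality to the sum over $i$, we get $|R_z(n,m)|\le c\,J(n,m)^{1/q}$. Now $J(n,m)\le W(n,m)$, and by (\ref{trunc}),
\[
\sum_{n,m}J(n,m)\le\sum_i\E V_{N,i}(\zeta_i)^2\le\Lambda B_N^2 .
\]
Together with (\ref{decay}) and (\ref{Ry}), this yields
\begin{align}\label{Rcirc}
\|R^\circ\|\le c\Big(\Lambda\lambda B_N+\sqrt{LN}+\sqrt\Lambda\,\delta_L^{1/q-1/2}B_N\Big).
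\end{align}
Taking $\Lambda=2$ and $L=1$, and using Lemma \ref{lemmat}, we obtain $D_N\le cB_N$.

It remains to make $\Lambda\lambda$ small. Regard $\lambda=\sum_i\P(V_i>\Lambda B_N)$ as a function of $\Lambda$. By (\ref{B}), $\int_1^\infty\lambda\,d\Lambda\le1$. Hence, given $\eta\in(0,1)$, for each $N$ there is $\Lambda\in[2,2e^{2/\eta}]$ with $\Lambda\lambda\le\eta$. For this $\Lambda$, Lemma \ref{lemloc}, (\ref{Q2}) and (\ref{Rcirc}) give
\[
\E|Q_N|\le c\Big(\sqrt\eta\,B_N+\sqrt{LN}+e^{1/\eta}\delta_L^{1/q-1/2}B_N\Big).
\]
Under long memory, $B_N/\sqrt N\to\infty$. Divide by $B_N$ and let $N\to\infty$, $L\to\infty$ and $\eta\to0$, in this order. Since $q<2$, we get $\E|Q_N|=o(B_N)$. Theorem \ref{thm1}(i) completes the proof of (i).

\medskip
\noindent{\bf Part II}: We prove (ii). Since ({\bf A3}) fails, $\P(|t\eps|>1)=o(\Phi(t))$ along some sequence $t\to0$. For $0<\delta<1$,
\[
\E\,\omega(\delta t\eps)^2\le\delta^4\Phi(t)+\P(|t\eps|>1),\qquad\Phi(\delta t)\ge\delta^2\Phi(t).
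\]
Hence $\liminf_{\theta\downarrow0}\E\,\omega(\theta\eps)^2/\Phi(\theta)=0$. We can therefore choose inductively $\theta_l>0$ and integers $N_l$ with
\[
2^{-l}\le N_l\Phi(\theta_l)\le2^{1-l},\qquad N_l\,\E\,\omega(\theta_l\eps)^2\le16^{-l},\qquad N_l\ge16^l(1+N_1+\dots+N_{l-1})^2 .
\]
Let $(a_j)$ consist of $N_1$ copies of $\theta_1$, followed by $N_2$ copies of $\theta_2$, and so on. By symmetry, ({\bf A1}) holds.

Take $N=N_l$. All covariances in the definition of $\varrho$ are nonnegative. So $\varrho(r)\ge(N-|r|)\Phi(\theta_l)$ for $|r|\le N$, and $D_N\ge c\,2^{-l}N$.

We bound $(\sum_i\E V_i^2)^{1/2}$ by Minkowski's inequality, block by block. The first $l-1$ blocks together contribute at most $\sqrt{2N}(N_1+\dots+N_{l-1})\le c\,4^{-l}N$. A block $l'\ge l$ contributes at most $N(N_{l'}\E\,\omega(\theta_{l'}\eps)^2)^{1/2}\le4^{-l'}N$. By Lemma \ref{lemscale}, $B_N\le c\,4^{-l}N$.

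Thus $D_N/B_N\to\infty$ along $(N_l)$, and in particular $X$ has long memory. For definite $K$ we have $\E|T_N|\le cB_N$ by (\ref{Tbounds}), whereas $\E|S_N|\ge cD_N$ by Theorem \ref{thm1}(ii). \hfill\rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{thm3}}

Suppose that $B_N=O(A_N)$. Then $N=o(A_N^2)$. By Lemma \ref{lemscale}, $B_{[Nt]}=O(B_N)$ for each $t>0$. So Theorem \ref{thm2}(i) gives $(S_{[Nt]}-T_{[Nt]})/A_N\to0$ in $L^1$. Since $|k|\le c|\chi|$, the Cauchy--Schwarz inequality gives
\[
\sup_i\E g_{N,i}(\eps)^2\le cN\sum_j\Phi(a_j)=o(A_N^2).
\]
Hence the independent summands of $(T_{[Nt_1]},\dots,T_{[Nt_d]})/A_N$ form an infinitesimal array. Its limits are infinitely divisible by Khintchine's theorem. This proves (i).

Suppose in addition that $K_\infty'(0)=0$, so that $|k|\le c\,\omega$. Let $G_i=A_N^{-1}\sum_l\theta_lg_{[Nt_l],i}(\eps_i)$. By (\ref{means}), $\sum_i(\E|G_i|)^2\to0$. Moreover,
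\[
\ln\E e^{\iota(G_i-\E G_i)}=\E\,\Theta(G_i)+O\big((\E|G_i|)^2\big).
\]
Summing over $i$, we conclude that
\begin{align}\label{cf}
\E\exp\Big(\frac\iota{A_N}\sum_l\theta_lS_{[Nt_l]}\Big)=e^{\Psi_N}+o(1).
\end{align}
By (\ref{B}) and $|\Theta(y)|\le2\psi(|y|)$, the sequence $\Psi_N$ is bounded, locally uniformly in $(\theta_l)$. The variables $S_{[Nt]}/A_N$ are bounded in $L^1$ by Lemma \ref{lemsum}, hence tight. So convergence of $\Psi_N$ implies convergence of the finite-dimensional distributions, with the stated limit.

Conversely, let $K$ be definite and suppose that the finite-dimensional distributions converge. Theorem \ref{thm1}(ii) gives $B_N=O(A_N)$, so (\ref{cf}) applies. The functions $e^{\Psi_N}$ are characteristic functions in $(\theta_l)$. They converge locally uniformly to a limit without zeros. Hence their distinguished logarithms $\Psi_N$ converge. \hfill\rule{0.5em}{0.5em}

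\subsection{Proof of Theorem \ref{thm4}}

Since $B_N\le\overline B_N$, Theorem \ref{thm2}(i) reduces the first assertion to the study of $T_N-\mathcal T_N$. As $|k|\le c\,\omega$, all series below converge absolutely in $L^1$, and
\begin{align}\label{bdry}
T_N-\mathcal T_N=\sum_{j\ge1}\Big[\sum_{i=1-j}^{N-j}k(a_j\eps_i)-\sum_{i=1}^Nk(a_j\eps_i)\Big].
\end{align}
After cancellation, the $j$-th bracket has at most $2\min\{j,N\}$ terms. Fix $\delta\in(0,1)$ and write $k=k_1+k_2$, where $k_1(x)=k(x)1_{\{|x|\le\delta\}}$.

By Lemma \ref{lemq}, $\E|k_1(a_j\eps)|\le c\,\delta^{2-q}\,\P(|a_j\eps|>1)$. At most $\tau(x)$ indices satisfy $|a_jx|>1$. So by (\ref{loc}), the $L^1$ norm of the contribution of $k_1$ to (\ref{bdry}) is at most
\[
c\,\delta^{2-q}\sum_j\min\{j,N\}\,\P(|a_j\eps|>1)\le c\,\delta^{2-q}\big(1+\E[\tau(\eps)\min\{\tau(\eps),N\}]\big).
\]
Because $\E\tau(\eps)<\infty$, we have $\overline B_N\le N$ for large $N$. Then, by (\ref{B}),
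\[
\E[\tau(\eps)\min\{\tau(\eps),N\}]\le\frac N{\overline B_N}\,\E[\tau(\eps)\min\{\tau(\eps),\overline B_N\}]=\overline B_N .
\]

The contribution of $k_2$ equals $Z_0-Z_N$, where
\[
Z_N=\sum_{l\ge0}\sum_{j>l}k_2(a_j\eps_{N-l}).
\]
By (\ref{loc}), the $l$-th term vanishes unless $l<c(1+\delta^{-2}\tau(\eps_{N-l}))$. By the Borel--Cantelli lemma, $Z_N$ is almost surely a finite sum. The sequence $(Z_N)$ is stationary, so $Z_0-Z_N$ is tight. Letting $N\to\infty$ and then $\delta\to0$ proves the first assertion.

Now let $K$ be definite, say $k\ge c\,\omega$. Apply Lemma \ref{lemsum} with $v_i=\tau(\eps_i)/\overline B_N$, $1\le i\le N$. With the Paley--Zygmund inequality, it gives $\P(\mathcal T_N\le-c\overline B_N)\ge c$ for large $N$. As in Step 4 of the proof of Theorem \ref{thm1}, it follows that $S_N/A_N$ and $\mathcal T_N/A_N$ have the same limits in law, for every $A_N$.

A nondegenerate limit of $\mathcal T_N/A_N$ is strictly stable. Its index is at least $1$, because $\eta_K(\eps)$ is integrable. The index cannot equal $1$: the limit is totally skewed since $\eta_K\ge0$, and no such law is strictly $1$-stable. Conversely, for an index in $(1,2]$, sums in the domain of attraction may be centered at their means, see \cite{GK}. \hfill\rule{0.5em}{0.5em}

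\subsection{Proof of Theorem \ref{thm5}}

Put $\gamma=\alpha\beta$. We have $\Phi(r^{-\beta})\le cr^{-\gamma}$ and $|k|\le c\,\omega$. Since $2\beta>1$, the function $\tau(x)$ is of exact order $|x|^{1/\beta}$ at infinity. Hence $X$ has long memory and $\overline B_N\le cN^{1/\gamma}$.

\noindent{\bf Step 1} Let $p<\gamma$. By (\ref{bdry}),
\[
\E|T_N-\mathcal T_N|\le c\sum_r\min\{r^p,N\}\,r^{-\gamma}\le cN^{1-(\gamma-1)/p}=o(N^{1/\gamma}).
\]
Riemann sums give $x^{-1/\beta}\eta_K(\pm x)\to\int_0^\infty k(\pm r^{-\beta})dr$ as $x\to\infty$. So (i) follows from Theorem \ref{thm3}(i) and the stable limit theorem for the i.i.d. variables $\eta_K(\eps_i)$.

\noindent{\bf Step 2} Let $p\ge\gamma$. Put $\rho=N^{1/p}$ and $A_N=N^H$, so that $A_N^2=N\rho^{2-\gamma}$. For $E\subset\mathbb N$, let $V_i^E$ be the part of $V_i$ that comes from the coefficients $r^{-\beta}$ with $r\in E$. For $r'\le r$ we have
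\[
\E[\omega(r^{-\beta}\eps)\,\omega(r'^{-\beta}\eps)]\le cr^{-\gamma},\qquad r^p-r'^p\ge(r-r')r^{p-1}.
\]
Therefore
\[
\sum_i\E(V_i^E)^2=\sum_{r,r'\in E}\big(N-|[r^p]-[r'^p]|\big)_+\,\E[\omega(r^{-\beta}\eps)\,\omega(r'^{-\beta}\eps)]\le cN\sum_{r\in E}r^{-\gamma}\min\{r,1+Nr^{1-p}\}.
\]
For $E=\mathbb N$ the right hand side is at most $cA_N^2$. So $B_N\le cA_N$, and (\ref{cf}) applies. If $E$ is the complement of $(\delta\rho,\rho/\delta]$, it is at most
\[
c\,(\delta^{2-\gamma}+\delta^{p+\gamma-2})A_N^2+cN .
\]
Hence, up to an error whose variance is an arbitrarily small fraction of $A_N^2$, we may replace $g_{[Nt],i}$ by its part $g^\delta_{[Nt],i}$ with $\delta\rho<r\le\rho/\delta$. Let $\Gamma^\delta_t$ be defined as $\Gamma_t$, with the integral restricted to $[\delta,1/\delta]$. The integral version of the same estimate shows that $\Gamma_t^\delta\to\Gamma_t$ in $L^2(ds\,\nu(dx))$ as $\delta\to0$.

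\noindent{\bf Step 3} Fix $\delta$ and define
\[
\Gamma^{N}_t(s,x)=\rho^{-1}g^\delta_{[Nt],\lceil Ns\rceil}(\rho^\beta x),\qquad\nu_N=\rho^\gamma\,\P(\rho^{-\beta}\eps\in\cdot\,),\qquad\lambda_N=N^{1-\gamma/p}.
\]
Then $A_N=\rho\sqrt{\lambda_N}$. The exponent $\Psi_N$ for the truncated kernels equals
\[
\lambda_N\iint\Theta\Big(\lambda_N^{-1/2}\sum_l\theta_l\Gamma^N_{t_l}(s,x)\Big)\,ds\,\nu_N(dx).
\]
As a Riemann sum, $\Gamma_t^N$ converges to the continuous function $\Gamma_t^\delta$, locally uniformly in $(s,x)$. These functions are bounded by $c_\delta\,\omega(x)$ and vanish for $s$ outside a fixed bounded interval. Furthermore $\nu_N\to\nu$ vaguely on $\R\setminus\{0\}$, and for $0<y\le1$,
\[
\int_{|x|\le y}x^4\,\nu_N(dx)\le cy^{4-\alpha},\qquad\nu_N(|x|>1/y)\le cy^\alpha .
\]
Since $|\Theta(y)|\le y^2/2$, we can pass to the limit, first in $N$ and then in $\delta$.

If $p=\gamma$, then $\lambda_N=1$ and the limit is $\iint\Theta(\sum_l\theta_l\Gamma_{t_l})\,ds\,\nu(dx)$. This proves (ii). If $p>\gamma$, then $\lambda_N\to\infty$ and the limit is $-\frac12\iint(\sum_l\theta_l\Gamma_{t_l})^2ds\,\nu(dx)$. The limit process is then centered Gaussian with stationary increments. The substitution $(s,r,x)\mapsto(ts,t^{1/p}r,t^{\beta/p}x)$ shows that $\iint\Gamma_t^2\,ds\,\nu(dx)=t^{2H}\iint\Gamma_1^2\,ds\,\nu(dx)$. This proves (iii). \hfill\rule{0.5em}{0.5em}

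\end{document}
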